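\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\bk}{\mathbf k}
\newcommand{\by}{\mathbf y}

\title[Telescopers as leading coefficients]
{Telescopers as leading coefficients:\\
a short proof of the Wilf--Zeilberger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental theorem on hypergeometric multisum/integrals is proved without
eliminating the variables of summation and integration. A high derivative or
difference of the summand satisfies an ordinary recurrence or differential
equation of bounded degree in those variables, and its leading coefficient is
the required operator.
\end{abstract}

\maketitle

\section{Introduction}

A great many special functions are sums or integrals of hypergeometric terms.
Identities between them can be proved by machine because such a sum or integral
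satisfies a linear recurrence or differential equation that can be checked on
the summand alone. For a summand $F(n,\bk)$, there is a nonzero recurrence
operator $P$ in $n$, now called a \emph{telescoper}, such that $PF$ is a sum of
differences in $\bk$ of rational multiples of $F$. The general statement, for
any number of sums and integrals, is the fundamental theorem of Wilf and
Zeilberger \cite{WZ1,WZ2}.

The standard proof, which grew out of Sister Celine's method \cite{Fa}, has
three steps. One finds a partial difference-differential operator $T$ that
annihilates $F$ and is free of the variables of summation and integration
\cite{Z,WZ2}. One divides $T$ by the corresponding differences and derivatives,
and takes the remainder as $P$. Finally one must deal with the possibility that
the remainder is zero, as it is for $F=(n+k_1+k_2)!$ and
$T=\Delta_{k_1}-\Delta_{k_2}$. The last step, which is missing from the sketch
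in \cite{WZ1}, was supplied by Wegschaider \cite{We}. In the shortest general
version known to us, that of Chyzak, Kauers and Salvy \cite[Theorem 3]{CKS}, one
multiplies $T$ by a variable, commutes, divides again, and repeats until a
nonzero remainder appears.

For proper terms, Apagodu and Zeilberger \cite{MZ,AZ} bypass $T$ and solve
directly for $P$ and the rational functions. That approach does not address
general holonomic terms, and it too has to exclude solutions with $P=0$, which
are plentiful as soon as there are two summation variables.

Here we obtain $P$ in a different way. Difference or differentiate $F$ exactly
$d$ times in each variable of summation or integration. For large $d$ the
resulting single function satisfies an \emph{ordinary} recurrence in $n$ whose
coefficients have degree at most $d$ in each of those variables. Integration by
parts shows that the leading coefficient of this recurrence, with respect to
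those variables, is a telescoper for $F$. A leading coefficient is nonzero by
definition. So there is no operator $T$, no division, and no degenerate case to
repair. The argument treats sums and integrals together, gives an explicit bound
on the order, and carries over to the $q$-case.

Several ingredients are borrowed. Comparing two rates of growth to get a linear
relation is the method of \cite{Be,Li,Z}. Writing the shifts of a proper term as
polynomial multiples of one auxiliary term comes from \cite{MZ,AZ}. The idea of
multiplying a relation by a polynomial to bring out a chosen coefficient is
Wegschaider's, and Lemma~\ref{lead} may be seen as a counterpart of his device
in which variables and differences have changed roles. What we believe to be new
is the use of relation \eqref{rel} below in place of $T$. No result of these
papers is assumed.

\section{Holonomic and proper-hypergeometric terms}

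Let $F$ depend on $r$ discrete variables $\bk$, on $s$ continuous variables
$\by$, and on one more variable $t$, which is either a discrete $n$ or a
continuous $x$. Put $m=r+s$, $z=(z_1,\dots,z_m)=(\bk,\by)$ and $z_0=t$. For a
discrete $z_i$ let $K_i$ be the shift $z_i\mapsto z_i+1$ and let
$\partial_i=K_i-1$. For a continuous $z_i$ let $\partial_i$ be the partial
derivative. We write
\[
\partial=\partial_1\partial_2\cdots\partial_m,\qquad
z^\alpha=z_1^{\alpha_1}\cdots z_m^{\alpha_m},\qquad
B_d=\{0,1,\dots,d\}^m .
\]
The field of constants is $\mathbb C$, to which any further parameters may be
adjoined.

The function $F$ is a \emph{hypergeometric term} if
$\partial_0F,\dots,\partial_mF$ are rational multiples of $F$. Let $V_d$ be the
span of the functions
\[
t^a z^\alpha\,\partial_0^b\,\partial_1^{\beta_1}\cdots\partial_m^{\beta_m}F
\qquad(0\le a,b\le d;\ \ \alpha,\beta\in B_d).
\]
The union $V$ of the $V_d$ is closed under the $\partial_i$ and under
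multiplication by polynomials. If $F$ is hypergeometric, every member of $V$ is
a rational multiple of $F$.

\begin{definition}
$F$ is holonomic if $\dim V_d=O(d^{m+1})$.
\end{definition}

This is Bernstein's condition for $m+1$ variables, as used in \cite{Z}. It is
immaterial whether one bounds each exponent or their sum. It is also immaterial
whether forward or backward shifts are used, since shifting every discrete
variable by $d$ carries the one version of $V_d$ onto the other.

\begin{definition}
$F$ is proper-hypergeometric if $F=pH$, where $p$ is a polynomial in $(t,z)$ and
\begin{equation}\label{pure}
H=e^{f/g}\prod_j g_j^{\lambda_j}\prod_h\Gamma(\ell_h)^{\pm1},
\qquad g=\prod_j g_j .
\end{equation}
Here $f$ and the $g_j\ne0$ are polynomials in the continuous variables, and each
$\lambda_j$ and $\ell_h$ is an integer linear combination of the discrete
variables plus an arbitrary constant.
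\end{definition}

The $g_j$ may be constant and the $\lambda_j$ may be zero, so factors $\xi^k$
and exponentials of arbitrary rational functions are allowed. The definition
therefore covers both the terms (P-H) of \cite{WZ1} and the mixed proper terms
of \cite{WZ2} (see also \cite{CK}). In \eqref{pure} the discrete variables are
treated as complex variables, and an identity between rational multiples of $H$
amounts to an identity between rational functions. We say that two terms
\eqref{pure} have the same \emph{shape} if they differ only in the constant
parts of the $\lambda_j$ and $\ell_h$.

\section{The fundamental theorem}

\begin{theorem}[Wilf and Zeilberger]\label{main}
Let $F$ be a hypergeometric term that is proper or holonomic. Then there are a
nonzero operator $P=\sum_b p_b(t)\,\partial_0^b$ with polynomial coefficients,
and rational functions $R_1,\dots,R_m$ of $(t,z)$, such that
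\begin{equation}\label{goal}
PF=\sum_{i=1}^m\partial_i(R_iF).
\end{equation}
If $F=pH$ is proper, $P$ can be chosen of order at most $(c+m)^m/m!$, where
$c=c_1+\dots+c_m$ and the $c_i$ are the numbers read off from $H$ in
Lemma~\ref{step}.
\end{theorem}

For $t=n$ we have $\partial_0=N-1$, where $N$ is the shift in $n$, and $P$ is a
recurrence operator. For $t=x$ it is a differential operator. Thus both halves
of \cite[Theorem 1]{WZ1} are included, with the requirement $P\ne0$ made
explicit.

The bound does not depend on $p$. For a pure multisum, $c$ is at most the sum of
the absolute values of the coefficients of $k_1,\dots,k_r$ in the factorials. We
do not claim that the bound is sharp: for a single sum it is $c+1$, where
\cite{MZ} obtains $c$.

\section{Proof of the theorem}

Write $u\equiv v$ if $u-v\in\partial_1V+\dots+\partial_mV$. To prove
\eqref{goal} it is enough to find $P\ne0$ with $PF\equiv0$.

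\begin{lemma}\label{lead}
Suppose that
\begin{equation}\label{rel}
\sum_{\alpha\in B_d}z^\alpha P_\alpha\,\partial^dF=0,
\end{equation}
where the $P_\alpha$ are polynomials in $t$ and $\partial_0$, not all zero. If
$\gamma$ is the lexicographically largest index with $P_\gamma\ne0$, then
$P_\gamma F\equiv0$.
\end{lemma}

\begin{proof}
Let $w$ be a polynomial in $z$. If $z_i$ is discrete, put $\nabla_i=1-K_i^{-1}$
and $\tilde w=K_i^{-1}w$. If it is continuous, put $\nabla_i=\partial_i$ and
$\tilde w=w$. In both cases the product rule reads
\begin{equation}\label{prod}
w\,\partial_iu+(\nabla_iw)\,u=\partial_i(\tilde wu).
\end{equation}
So $w\,\partial_iu\equiv-(\nabla_iw)u$ for $u\in V$, and $md$ such integrations
by parts give
\begin{equation}\label{parts}
w\,\partial^du\equiv(-1)^{md}\,(\nabla_1^d\cdots\nabla_m^d\,w)\,u .
\end{equation}
Multiply \eqref{rel} by $\prod_i z_i^{d-\gamma_i}$. Since $P_\alpha$ commutes
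with $\partial$, the term of index $\alpha$ becomes the left side of
\eqref{parts}, with $w=\prod_i z_i^{d+\alpha_i-\gamma_i}$ and $u=P_\alpha F$. If
$\alpha$ precedes $\gamma$, then $\alpha_i<\gamma_i$ for some $i$, so $w$ has
degree less than $d$ in $z_i$ and $\nabla_i^dw=0$. Only $\alpha=\gamma$ is left,
and it gives $(d!)^mP_\gamma F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for holonomic $F$]
The $(d+1)^{m+2}$ functions
\begin{equation}\label{list}
z^\alpha\,t^a\partial_0^b\,\partial^dF\qquad(\alpha\in B_d;\ \ 0\le a,b\le d)
\end{equation}
lie in $V_d$, whose dimension is $O(d^{m+1})$. For large $d$ they are linearly
dependent. A dependence among them is a relation \eqref{rel}, and we take
$P=P_\gamma$.
\end{proof}

It remains to show that proper terms are holonomic and to bound the order. Let
$\Pi_e$ be the space of polynomials in $(t,z)$ of total degree at most $e$.

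\begin{lemma}\label{step}
Let $H$ be as in \eqref{pure} and let $0\le i\le m$. There are a term $H'$ of
the same shape, and a number $c_i$ depending only on $i$ and the shape, such
that the identity and $\partial_i$ both map $\Pi_eH$ into $\Pi_{e+c_i}H'$ for
every $e$.
\end{lemma}

\begin{proof}
Suppose that $z_i$ is discrete. For each factor $\varphi$ of \eqref{pure}, one
of $\varphi$ and $K_i\varphi$ divides the other with polynomial quotient,
because $\Gamma(\ell+1)=\ell\,\Gamma(\ell)$ and
$g_j^{\lambda+1}=g_j\,g_j^{\lambda}$. Let $H'$ be the product of these divisors.
Then $H=AH'$ and $K_iH=BH'$, where $A$ and $B$ are polynomials whose degrees
depend only on the shape. For a polynomial $w$ we have
$\partial_i(wH)=(B\,K_iw-Aw)H'$, so we take $c_i=\max(\deg A,\deg B)$.

Suppose that $z_i$ is continuous, and let $H'=H/g^2$. Then
\[
\partial_i(wH)=\Bigl(g^2\partial_iw+w\,(g\,\partial_if-f\,\partial_ig)
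+w\sum_j\lambda_j\frac{g^2}{g_j}\,\partial_ig_j\Bigr)H',
\]
so we take $c_i=\deg g+\max(\deg f,\deg g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for proper $F=pH$]
Apply Lemma~\ref{step} $\rho$ times with $i=0$ and $d$ times with each
$i=1,\dots,m$. At every step either the identity or $\partial_i$ may be used, so
we arrive at a single term $H^*$ with
\begin{equation}\label{common}
\partial_0^b\,\partial_1^{\beta_1}\cdots\partial_m^{\beta_m}F
\in\Pi_{\deg p+c_0\rho+cd}\,H^*
\qquad(0\le b\le\rho;\ \ \beta\in B_d).
\end{equation}
Taking $\rho=d$ shows that $V_d\subseteq\Pi_eH^*$ with $e=O(d)$. Hence $F$ is
holonomic, and \eqref{goal} follows.

For the bound, fix $\rho=\lfloor(c+m)^m/m!\rfloor$. By \eqref{common}, the
$(\rho+1)(d+1)^m$ functions $z^\alpha\partial_0^b\partial^dF$, with
$\alpha\in B_d$ and $0\le b\le\rho$, are $H^*$ times polynomials of degree at
most $(c+m)d+O(1)$ in $z$. Over $\mathbb C(t)$ such polynomials form a space of
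dimension
\[
\frac{(c+m)^m}{m!}\,d^m+O(d^{m-1}),
\]
which is less than $(\rho+1)(d+1)^m$ for large $d$. Clearing the denominators of
a linear dependence gives a relation \eqref{rel} in which every $P_\alpha$ has
order at most $\rho$. Now apply Lemma~\ref{lead}.
\end{proof}

\section{The $q$-analogue}

The same proof gives the $q$-version announced in \cite[\S5]{WZ1}. Fix $q$ with
$0<|q|<1$. Let $t=z_0$ now stand for $q^n$ or $x$, and $z_1,\dots,z_m$ for the
$q^{k_i}$ and the $y_j$. Let $Q_i$ be the shift or dilation that replaces $z_i$
by $qz_i$. A term $F$ is \emph{$q$-hypergeometric} if every $Q_iF/F$ is rational
in $(t,z)$. It is \emph{$q$-holonomic} if the spaces $V_d$, formed with $Q_i$ in
place of $\partial_i$, have dimension $O(d^{m+1})$.

Call $F$ \emph{$q$-proper} if it is a polynomial in $(t,z)$ times finitely many
factors $\varphi$ of two kinds. The first kind is
$(\xi t^az^\alpha;q)_\infty^{\pm1}$, where $\xi$ is a constant, the exponents
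are integers, and $(u;q)_\infty=\prod_{j\ge0}(1-uq^j)$. The second kind is any
$\varphi$ for which each $Q_i\varphi/\varphi$ is a constant times a Laurent
monomial, for example $\xi^k$, $y^k$ or $q^{k(k-1)/2}$.

\begin{theorem}
If a $q$-hypergeometric term $F$ is $q$-proper or $q$-holonomic, then
$PF=\sum_{i=1}^m(Q_i-1)(R_iF)$ for some nonzero polynomial $P$ in $t$ and $Q_0$
and some rational functions $R_i$ of $(t,z)$.
\end{theorem}

\begin{proof}
Let $V$ consist of all rational multiples of $F$. Put $\partial_0=Q_0$ and, for
$i\ge1$,
\[
\partial_iu=(Q_i-1)(u/z_i),\qquad \tilde w=Q_i^{-1}w,\qquad
\nabla_iw=(w-\tilde w)/z_i .
\]
Then \eqref{prod} holds and $\nabla_iz_i^e=(1-q^{-e})z_i^{e-1}$. So the proof of
Lemma~\ref{lead} stands, with $\prod_{e=1}^d(1-q^{-e})\ne0$ in place of $d!$.
Since $\partial_i=z_i^{-1}(q^{-1}Q_i-1)$, the operator $z_i^d\partial_i^d$ is a
polynomial of degree $d$ in $Q_i$ with constant coefficients. The functions
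\eqref{list} therefore lie in $(z_1\cdots z_m)^{-d}V_d$. If $F$ is $q$-holonomic
they are dependent for large $d$, and Lemma~\ref{lead} gives $P$.

If $F$ is $q$-proper, let $\Pi_e$ be the space of Laurent polynomials with all
exponents in $[-e,e]$. For each factor $\varphi$, the factor $Q_i\varphi$ is of
the same kind with the same exponents. One of the two is a Laurent polynomial
times the other, and the exponents of that polynomial are bounded in terms of
those of $\varphi$. Thus the discrete case of Lemma~\ref{step} holds for the
operators $Q_i$, and so does \eqref{common}. Since
$\dim\Pi_e=(2e+1)^{m+1}$, the term $F$ is $q$-holonomic.
\end{proof}

\section{Example: Euler's integral for the factorial}

Let $F=y^ne^{-y}$, and let $D$ be differentiation in $y$. Here $d=1$ is enough.
For $G=DF$ we have
\[
G=\frac{n-y}{y}\,F,\qquad NG=(n+1-y)F,\qquad N^2G=y(n+2-y)F,
\]
and so $G$ satisfies a recurrence of degree one in $y$:
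\[
y\,(N-n-1)\,G+(nN-N^2)\,G=0 .
\]
By Lemma~\ref{lead}, the coefficient of $y$ is a telescoper for $F$. Carrying
out the integration by parts also produces the certificate:
\[
(N-n-1)F=D\bigl(y\,(N-n-1)F+(nN-N^2)F\bigr)=D(-yF).
\]
Hence $I(n)=\int_0^\infty y^ne^{-y}\,dy$ satisfies $I(n+1)=(n+1)I(n)$ for
$n\ge0$.

\end{document}
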